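# Cluster structures via defects of conflations: short proofs for $\mathcal X$-cluster characters and quantisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the two main theorems of Grabowski and Pressland on cluster categories: the $\mathcal X$-cluster character obeys the Fock–Goncharov mutation rule, and a quantum datum on one cluster-tilting subcategory extends to a quantum structure. Tropical duality and the canonical quantum structure on a Hom-finite exact cluster category are by-products. The method is to work with defects of conflations, which do not depend on a cluster-tilting subcategory. Both theorems are proved for all compact cluster categories, of any rank. Without compactness the quantisation theorem needs a correction, which we supply and show to be necessary.

## 1. Introduction

Cluster categories were introduced in [BMRRT] to model the mutation of cluster variables by tilting theory. The cluster characters of [CC, Pa1, FK] turn their objects into functions on the $\mathcal A$-side of a Fock–Goncharov cluster ensemble [FG]. Grabowski and Pressland [GP] extended this picture to the $\mathcal X$-side and to quantisation, and in each direction they single out one result as the main one. Our aim is to prove both results directly.

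The proofs in [GP] compare cluster-tilting subcategories by composing index maps. These compositions have error terms, which are controlled by four families of functors and their adjoints. Our approach differs in three ways.

- We construct *one object on the whole category*, namely a character on conflations or a bilinear form on objects, and restrict it to each cluster-tilting subcategory. No index maps have to be composed.
- The homological input is *two short lemmas on defects* (Lemmas 3.2 and 3.3). We do not use sign-coherence, the mutation rules for $\mathbf c$-vectors and exchange matrices, or injectivity of the exchange map.
- Compactness is used *once*, to show that finitely presented modules are finite-dimensional. This removes the need for completed algebras and for explicit constructions of approximations.

No result of [GP] is used in the proofs. We also prove the required exchange relation for $F$-polynomials, rather than quoting a multiplication formula.

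### 1.1. Cluster characters

The following is [GP, Thm. 5.51], without its hypotheses of local finiteness and of no loop at $V$. The notation is recalled in Section 4.

**Theorem** (Theorem 4.5). *Let $\mathcal C$ be a compact cluster category with cluster-tilting subcategories $\mathcal T$ and $\mathcal U$. Let $\mathcal U'$ be the mutation of $\mathcal U$ replacing $U$ by $U'$, where $\mathcal U$ has no loop or $2$-cycle at $U$. Put $y=\mathrm{CC}^{\mathcal T,\mathcal U}(S_U)$. For each non-projective indecomposable $V\in\mathcal U'$,*

$$
\mathrm{CC}^{\mathcal T,\mathcal U'}(S_V)=
\begin{cases}
y^{-1}&\text{if }V=U',\\
\mathrm{CC}^{\mathcal T,\mathcal U}(S_V)\,y^{[b_{U,V}]_+}(1+y)^{-b_{U,V}}&\text{otherwise.}
\end{cases}
\tag{1.1}
$$

All the characters $\mathrm{CC}^{\mathcal T,\mathcal U}$ turn out to be restrictions of one character $\Psi$ on formal sums of conflations. The two exchange conflations satisfy $\Psi(\delta_+)+\Psi(\delta_-)=1$, an identity resembling the $u$-equations of [AHL, AFPST]. Mutation then amounts to subtracting a multiple of $\delta_-$.

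### 1.2. Quantisation

The next statement corresponds to [GP, Cor. 6.20 and Thm. 6.22].

**Theorem** (Theorems 5.3 and 5.4). *In any cluster category, a quantum datum on one cluster-tilting subcategory extends uniquely to a quantum structure. In a Hom-finite exact cluster category, the forms $\dim\operatorname{Hom}(X,Y)-\dim\operatorname{Hom}(Y,X)$ are a quantum structure.*

The second assertion generalises work of Geiß–Leclerc–Schröer [GLS], and a version for Higgs categories appears in [CCJ]. We prove the first by building a substitute for $\dim\operatorname{Hom}$ out of the given datum. Its formula has the same shape as Cao's tropical invariant [Cao].

We require a quantum datum to be compatible with all finitely presented modules. The definition in [GP] mentions only finite-dimensional ones, although the proof there uses the stronger condition. The two conditions agree for compact categories and in finite rank. Example 5.5 shows that in general the extension theorem is false with the weaker one.

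## 2. Cluster categories

We fix a perfect field $\mathbb K$ and follow the terminology of [GP].

A *cluster category* is an idempotent complete extriangulated category $\mathcal C=\mathcal E/\mathcal P$, where $\mathcal E$ is Frobenius exact and $\mathcal P$ consists of projective-injective objects. Its stable category $\underline{\mathcal C}$ is required to be Hom-finite and $2$-Calabi–Yau, and it must have a cluster-tilting subcategory. The categories $\mathcal E$, $\mathcal C$ and $\underline{\mathcal C}$ have the same objects and the same groups $\operatorname{Ext}^1$. We always represent conflations by short exact sequences in $\mathcal E$.

Let $G$ be the split Grothendieck group of $\mathcal C$. It carries the symmetric form $e(X,Y)=\dim\operatorname{Ext}^1(X,Y)$. For an additive functor $M$ with finite-dimensional values, we put $\langle M,[X]\rangle=\dim M(X)$ and extend linearly.

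We write $\mathcal T\subseteq_{\rm ct}\mathcal C$ if $\mathcal T$ is cluster-tilting. Taking approximations gives every object $X$ an *index conflation* and a *coindex conflation*

$$
\rho_X\colon\ K\rightarrowtail R\twoheadrightarrow X,\qquad
\lambda_X\colon\ X\rightarrowtail L\twoheadrightarrow C,
$$

with $K,R,L,C\in\mathcal T$. One sets $\operatorname{ind}_{\mathcal T}X=[R]-[K]$ and $\operatorname{coind}_{\mathcal T}X=[L]-[C]$.

Modules are contravariant functors. We write $\operatorname{mod}$ and $\operatorname{fd}$ for the finitely presented and the finite-dimensional ones. The module $\mathrm E^{\mathcal T}X=\operatorname{Ext}^1(-,X)|_{\mathcal T}$ is presented by $L\to C$, so it lies in $\operatorname{mod}\underline{\mathcal T}$. Every object of $\operatorname{mod}\underline{\mathcal T}$ has this form: add a projective summand to turn a presenting map $T_1\to T_0$ into a deflation, and let $X$ be its kernel.

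A *compact* cluster category is in particular Krull–Schmidt, and the Hom-spaces of each $\mathcal T\subseteq_{\rm ct}\mathcal C$ are pseudocompact for the topology defined by the powers of $\operatorname{rad}_{\mathcal T}$. We need only the following consequence, which also holds for Krull–Schmidt cluster categories of finite rank:

> **(F)** $\mathcal C$ is Krull–Schmidt, and $\operatorname{mod}\underline{\mathcal T}=\operatorname{fd}\underline{\mathcal T}$ for every $\mathcal T\subseteq_{\rm ct}\mathcal C$.

**Lemma 2.1.** *Compact cluster categories satisfy* (F).

*Proof.* Let $M=\mathrm E^{\mathcal T}X$, with $K$ and $C$ as above. Every class in $\operatorname{Ext}^1(X,T)$, for $T\in\mathcal T$, is a push-out of $\rho_X$. By Calabi–Yau duality, an element of $M(T)$ is therefore zero if all its pull-backs to $K$ are zero. So every non-zero submodule of $M$ is non-zero at $K$.

Choose a deflation $P\to C$ with $P$ projective. The maps $K\to C$ factoring over a projective form the image of $\operatorname{Hom}(K,P)\to\operatorname{Hom}(K,C)$. A continuous linear map of pseudocompact spaces has closed image [Le, II.27]. This image also has finite codimension, so it contains $\operatorname{rad}^n_{\mathcal T}(K,C)$ for some $n$. Since $M$ is a quotient of $\operatorname{Hom}(-,C)$, the submodule $\operatorname{rad}^nM$ vanishes at $K$, and hence is zero.

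We induct on $n$. The submodule $N=\operatorname{rad}^{n-1}M$ is a direct sum of modules each supported at one indecomposable, which must be a summand of $K$. So $N$ is finite-dimensional. Then $M/N$ is finitely presented, and is finite-dimensional by induction.

In particular, the representable $\underline{\mathcal T}$-modules are finite-dimensional. It follows that every finite-dimensional module is finitely presented. ∎

## 3. Indices and defects

In this section $\mathcal C$ is any cluster category.

### 3.1. Definitions and first properties

**Definition 3.1** (Auslander; see [ARS, §IV.4]). The *defects* $\delta^*$ and $\delta_*$ of a conflation $\delta\colon X\rightarrowtail Z\twoheadrightarrow Y$ are defined by the exact sequences

$$
\begin{aligned}
0\to\operatorname{Hom}_{\mathcal E}(-,X)\to\operatorname{Hom}_{\mathcal E}(-,Z)\to\operatorname{Hom}_{\mathcal E}(-,Y)\to\delta^*\to0,\\
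0\to\operatorname{Hom}_{\mathcal E}(Y,-)\to\operatorname{Hom}_{\mathcal E}(Z,-)\to\operatorname{Hom}_{\mathcal E}(X,-)\to\delta_*\to0.
\end{aligned}
\tag{3.1}
$$

We also put $\partial\delta=[X]-[Z]+[Y]\in G$.

Equivalently, $\delta^*$ is the kernel of $\operatorname{Ext}^1(-,X)\to\operatorname{Ext}^1(-,Z)$, and $\delta_*$ is the kernel of $\operatorname{Ext}^1(Y,-)\to\operatorname{Ext}^1(Z,-)$. Both therefore take finite-dimensional values. On restricting to $\mathcal T$, we have

$$
\rho_X^*=0,\qquad (\rho_X)_*=\operatorname{Ext}^1(X,-),\qquad
\lambda_X^*=\mathrm E^{\mathcal T}X,\qquad(\lambda_X)_*=0.
\tag{3.2}
$$

We recall the exchange map, following [KR, FK, GP]. Let $\widehat{\mathcal T}\subseteq\mathcal E$ be the full subcategory on the objects of $\mathcal T$. If a $\widehat{\mathcal T}$-module $M$ has a finite resolution by representables $\operatorname{Hom}_{\mathcal E}(-,T_i)$, put $p(M)=\sum(-1)^i[T_i]\in K_0(\mathcal T)$. This class is well defined by Schanuel's lemma, and additive by the horseshoe lemma.

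Applying (3.1) to $\rho_X$ gives $p(\operatorname{Hom}_{\mathcal E}(-,X)|_{\widehat{\mathcal T}})=\operatorname{ind}_{\mathcal T}X$. So the index, and dually the coindex, is a well-defined retraction of $G$ onto $K_0(\mathcal T)$. Moreover,

$$\partial\rho_X=[X]-\operatorname{ind}_{\mathcal T}X,\qquad\partial\lambda_X=[X]-\operatorname{coind}_{\mathcal T}X.$$

Taking mapping cones in (3.1) shows that every $\delta^*|_{\mathcal T}$ has a finite resolution by representables, and so lies in $\operatorname{mod}\underline{\mathcal T}$. By (3.2), every object of $\operatorname{mod}\underline{\mathcal T}$ arises in this way. The *exchange map* is

$$\beta_{\mathcal T}=-p\colon K_0(\operatorname{mod}\underline{\mathcal T})\to K_0(\mathcal T).$$

**Lemma 3.2** (cf. [Pa1, Jø]). *For every conflation $\delta$, we have $\operatorname{ind}_{\mathcal T}\partial\delta=-\beta_{\mathcal T}[\delta^*|_{\mathcal T}]$. In particular, $\beta_{\mathcal T}[\mathrm E^{\mathcal T}X]=\operatorname{coind}_{\mathcal T}X-\operatorname{ind}_{\mathcal T}X$.*

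*Proof.* Apply $p$ to the first sequence in (3.1). For the second claim, take $\delta=\lambda_X$. ∎

### 3.2. Duality

The double complex in the next proof is a smaller relative of the one in [GP, Lem. 3.16].

**Lemma 3.3.** *For conflations $\gamma,\delta$ and $g\in G$, we have*

1. $\langle\delta^*,\partial\gamma\rangle=\langle\gamma_*,\partial\delta\rangle$,
2. $\langle\delta^*,g\rangle+\langle\delta_*,g\rangle=e(\partial\delta,g)$, *and*
3. $\langle\delta^*,\partial\gamma\rangle+\langle\gamma^*,\partial\delta\rangle=e(\partial\gamma,\partial\delta)$.

*Proof.* Consider the $3\times3$ double complex $\operatorname{Hom}_{\mathcal E}(\gamma,\delta)$. By (3.1), each row and each column has cohomology only in its last position. Up to the same shift, the total complex is thus quasi-isomorphic both to $\delta^*$ applied to $\gamma$ and to $\gamma_*$ applied to $\delta$. Comparing Euler characteristics gives (1).

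For (2), take the exact sequence $\operatorname{Ext}^1(W,X)\to\operatorname{Ext}^1(W,Z)\to\operatorname{Ext}^1(W,Y)$. The first map has kernel $\delta^*(W)$. By the Calabi–Yau property, the cokernel of the second is dual to $\delta_*(W)$. Counting dimensions gives (2), and (3) follows from (1) and (2). ∎

A *chain* is a formal integer combination $z$ of conflations. We extend $\partial$, the pairings with defects, and the class $[\delta]_{\mathcal T}=[\delta^*|_{\mathcal T}]$ linearly to chains. For $\mathcal U\subseteq_{\rm ct}\mathcal C$, we say that $z$ *represents* $m\in K_0(\operatorname{mod}\underline{\mathcal U})$ if $\partial z\in K_0(\mathcal U)$ and $[z]_{\mathcal U}=m$. By (3.2), the chain $\lambda_X-\rho_X$ formed with respect to $\mathcal U$ represents $[\mathrm E^{\mathcal U}X]$. Hence every class is represented.

**Proposition 3.4.** *If $z$ represents $m$, then*

$$\partial z=-\beta_{\mathcal U}m,\qquad\langle z^*,g\rangle=\langle m,\operatorname{coind}_{\mathcal U}g\rangle\quad\text{for all }g\in G.$$

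*Moreover, the form $\langle m,\beta_{\mathcal U}m'\rangle$ is skew-symmetric in $m$ and $m'$.*

*Proof.* The first identity is Lemma 3.2, since $\operatorname{ind}_{\mathcal U}$ fixes $\partial z$. For the second, Lemma 3.3(1) and (3.2) give

$$\langle z^*,[W]-\operatorname{coind}_{\mathcal U}W\rangle=\langle(\lambda_W)_*,\partial z\rangle=0.$$

Skew-symmetry follows from Lemma 3.3(3), because $e$ vanishes on $K_0(\mathcal U)$. ∎

Under (F), a class in $K_0(\operatorname{fd}\underline{\mathcal T})$ is determined by its pairing with $K_0(\mathcal T)$. The $\mathbf c$-vector map of [JY, GP] is defined by $\langle\overline{\operatorname{ind}}{}_{\mathcal U}^{\mathcal T}m,t\rangle=\langle m,\operatorname{coind}_{\mathcal U}t\rangle$ for $t\in K_0(\mathcal T)$. Proposition 3.4 shows that this map exists, and that

$$\overline{\operatorname{ind}}{}_{\mathcal U}^{\mathcal T}m=[z]_{\mathcal T}\quad\text{whenever $z$ represents $m$.}\tag{3.3}$$

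**Corollary 3.5** (Tropical duality [GP, Thm. 4.41]). *If $z$ represents $m$, then $\beta_{\mathcal T}[z]_{\mathcal T}=\operatorname{ind}_{\mathcal T}\beta_{\mathcal U}m$ for any $\mathcal T\subseteq_{\rm ct}\mathcal C$. Under* (F), *this says that $\beta_{\mathcal T}\circ\overline{\operatorname{ind}}{}_{\mathcal U}^{\mathcal T}=\operatorname{ind}_{\mathcal T}\circ\beta_{\mathcal U}$.*

*Proof.* Both sides equal $-\operatorname{ind}_{\mathcal T}\partial z$. ∎

The version for the coindex is the same statement in $\mathcal C^{\rm op}$.

## 4. Cluster characters

In this section we assume (F) and fix $\mathcal T\subseteq_{\rm ct}\mathcal C$. For an indecomposable $X$, let $d_X$ be the dimension of $\operatorname{End}(X)$ modulo its radical. Points of varieties are always $\mathbb K$-points.

As in [GP, Def. 5.2], we assume given an integer-valued Euler–Poincaré characteristic $\chi$, such as the usual one for $\mathbb K=\mathbb C$. It is additive on constructible sets, and $\chi(\mathbb A^n)=1$. If all fibres of a constructible surjection $V\to W$ have characteristic $c$, then $\chi(V)=c\chi(W)$. In particular, $\chi(\mathbb P\Delta)=\dim\Delta$ for a finite-dimensional vector space $\Delta$.

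### 4.1. Quiver Grassmannians

Here we work in $\underline{\mathcal C}$. Put $\mathcal S=\Sigma^{-1}\mathcal T$ and $H=\mathrm E^{\mathcal T}=\operatorname{Hom}(\mathcal S,-)$, so that $H$ vanishes on $\Sigma\mathcal S$. The coindex triangle $\Sigma^{-1}C\to X\to L$ shows that any map $f$ with $Hf=0$ factors over $\Sigma\mathcal S$. Such a map is therefore zero if its target lies in $\Sigma^2\mathcal S$.

Let $X\xrightarrow{i}Z\xrightarrow{p}Y\xrightarrow{\delta}\Sigma X$ be a triangle. A *lift* of a pair of submodules $A\le HX$, $B\le HY$ is a submodule $N\le HZ$ with $(Hi)^{-1}N=A$ and $Hp(N)=B$. Let $E_{A,B}\subseteq\operatorname{Ext}^1(Y,X)$ be the set of $\delta$ for which a lift exists.

The following orthogonality goes back to Caldero–Keller [CK] and Palu [Pa1, Pa2]. We give a direct proof.

**Lemma 4.1.** *The sets $E_{A,B}\subseteq\operatorname{Ext}^1(Y,X)$ and $E_{B,A}\subseteq\operatorname{Ext}^1(X,Y)$ are subspaces, and each is the annihilator of the other.*

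*Proof.* Generators of $A$ give a map $s_A\colon S\to X$, with $S\in\mathcal S$, such that $\operatorname{im}Hs_A=A$. The dual of $HX$ is $\operatorname{Hom}(X,\Sigma^2\mathcal S)$, so generators of the annihilator of $A$ give a map $t_A\colon X\to\Sigma^2S'$ with $\ker Ht_A=A$. Form triangles

$$S\xrightarrow{s_A}X\xrightarrow{q_A}X^A\to\Sigma S,\qquad \Sigma S'\to X_A\xrightarrow{j_A}X\xrightarrow{t_A}\Sigma^2S'.$$

Since $H\Sigma S'=0$, the map $Hj_A$ is injective with image $A$, and $H\Sigma^{-1}j_A$ is surjective. Make the same constructions for $B$. We claim that the following are equivalent:

- (a) $\delta\in E_{A,B}$;
- (b) $\delta=\Sigma j_A\circ f\circ q_B$ for some $f\colon Y^B\to\Sigma X_A$;
- (c) $\Sigma q_A\circ\delta\circ j_B=0$.

(a)⇒(b). Let $N$ be a lift. Then $s_B=ps$ for some map $s$ belonging to $N$. Completing $(s,1_Y)$ to a morphism of triangles gives $g\colon Y^B\to\Sigma X$ such that $\delta=gq_B$ and $i\circ\Sigma^{-1}g$ factors over $s$. Hence $\operatorname{im}H\Sigma^{-1}g\subseteq A$. It follows that $t_A\circ\Sigma^{-1}g=0$, so $g$ factors over $\Sigma j_A$.

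(b)⇒(c). The maps $q_Bj_B$ and $q_Aj_A$ are killed by $H$, so they factor over $\Sigma\mathcal S$. The composite in (c) thus involves a map from $\Sigma\mathcal S$ to $\Sigma^2\mathcal S$, and all such maps vanish.

(c)⇒(a). Write $\delta j_B=\Sigma s_A\circ g$, and complete $g$ to a triangle $S\to W\to Y_B\xrightarrow{g}\Sigma S$. There is a morphism $(s_A,w,j_B)$ from this triangle to that of $\delta$. Put $N=\operatorname{im}Hw$. Since $HW\to HY_B$ is surjective, $Hp(N)=B$. Since $Hj_B$ is injective, $N\cap\ker Hp=Hi(A)$. Finally,

$$\ker Hi=\operatorname{im}H\Sigma^{-1}\delta=\operatorname{im}H\Sigma^{-1}(\delta j_B)\subseteq A,$$

so $(Hi)^{-1}N=A$. This proves the claim.

By (b), $E_{A,B}$ is the image of $\operatorname{Ext}^1(Y^B,X_A)\to\operatorname{Ext}^1(Y,X)$. Its annihilator is the kernel of the dual map $\operatorname{Ext}^1(X,Y)\to\operatorname{Ext}^1(X_A,Y^B)$. By (c), with $X$ and $Y$ interchanged, this kernel is $E_{B,A}$. ∎

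### 4.2. $F$-polynomials

Let $\operatorname{Gr}_a(M)$ be the variety of submodules of $M$ with class $a$, and put

$$F(X)=\sum_a\chi(\operatorname{Gr}_a(HX))\,x^a$$

in the group algebra of $K_0(\operatorname{fd}\underline{\mathcal T})$. This polynomial has constant term $1$, so it is invertible in the field of fractions $\mathbb F$. The counting in the next proof follows [CC, CK].

**Proposition 4.2.** *We have $F(X\oplus Y)=F(X)F(Y)$. Suppose that $X$ is indecomposable and non-projective, with $e(X,Y)=d_X$. Then any non-split conflations $\delta\colon X\rightarrowtail Z\twoheadrightarrow Y$ and $\eta\colon Y\rightarrowtail Z'\twoheadrightarrow X$ satisfy*

$$F(X)F(Y)=x^{[\delta]_{\mathcal T}}F(Z)+x^{[\eta]_{\mathcal T}}F(Z').$$

*Proof.* First let $X$, $Y$ and $\delta$ be arbitrary. Let $I_\delta^{a,b}$ be the set of pairs in $\Gamma=\operatorname{Gr}_a(HX)\times\operatorname{Gr}_b(HY)$ that have a lift. A lift of $(A,B)$ can exist only if $\ker Hi\subseteq A$ and $B\subseteq\operatorname{im}Hp$. In that case, lifts correspond to splittings of

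$$0\to HX/A\to(Hp)^{-1}(B)/Hi(A)\to B\to0.$$

Splittings are the solutions of a linear system whose coefficients depend algebraically on $(A,B)$ in local coordinates. So $I_\delta^{a,b}$ is constructible, being given by rank conditions, and the lifts of each of its points form an affine space. Every lift has class $a+b-[\ker Hi]=a+b-[\delta]_{\mathcal T}$. Therefore

$$x^{[\delta]_{\mathcal T}}F(Z)=\sum_{a,b}\chi(I_\delta^{a,b})\,x^{a+b}.$$

When $\delta=0$ every pair has a lift, which gives the first claim. For the second, it remains to show that $\chi(I_\delta^{a,b})+\chi(I_\eta^{b,a})=\chi(\Gamma)$.

Let $\Delta$ be a linear complement to the radical of $\underline{\operatorname{End}}(X)$. Its non-zero elements are automorphisms. Both extension spaces are simple modules over this local algebra. Hence $u\mapsto u_*\delta$ and $u\mapsto u^*\eta$ identify $\Delta$ with $\operatorname{Ext}^1(Y,X)$ and $\operatorname{Ext}^1(X,Y)$ respectively. In $\mathbb P\Delta\times\Gamma$, consider

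$$J=\{([u],A,B):u_*\delta\in E_{A,B}\},\qquad J'=\{([u],A,B):u^*\eta\in E_{B,A}\}.$$

Replacing $A$ by $u^{-1}A$ identifies $J$ with $\mathbb P\Delta\times I_\delta^{a,b}$. Replacing $A$ by $uA$ identifies $J'$ with $\mathbb P\Delta\times I_\eta^{b,a}$. The fibres of $J\sqcup J'\to\Gamma$ are $\mathbb PE_{A,B}\sqcup\mathbb PE_{B,A}$, and these have characteristic $d_X$ by Lemma 4.1. Thus

$$d_X\chi(I_\delta^{a,b})+d_X\chi(I_\eta^{b,a})=d_X\chi(\Gamma).\qquad∎$$

### 4.3. $\mathcal X$-cluster characters

By Proposition 4.2, $F$ extends to a homomorphism $G\to\mathbb F^\times$.

**Definition 4.3.** For $\mathcal U\subseteq_{\rm ct}\mathcal C$ and $m\in K_0(\operatorname{fd}\underline{\mathcal U})$, the *$\mathcal X$-cluster character* of [GP, Def. 5.40] is

$$\mathrm{CC}^{\mathcal T,\mathcal U}(m)=x^{\overline{\operatorname{ind}}{}_{\mathcal U}^{\mathcal T}m}\,F(\beta_{\mathcal U}m).$$

For any chain $z$, we define $\Psi(z)=x^{[z]_{\mathcal T}}F(\partial z)^{-1}$.

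The character $\Psi$ does not involve $\mathcal U$. By Proposition 3.4 and (3.3),

$$\mathrm{CC}^{\mathcal T,\mathcal U}(m)=\Psi(z)\quad\text{whenever $z$ represents $m$.}\tag{4.1}$$

Now let $\mathcal U'$ be the mutation of $\mathcal U$ replacing the indecomposable $U$ by $U'$. The exchange conflations are

$$\delta_+\colon\ U'\rightarrowtail U^+\twoheadrightarrow U,\qquad\delta_-\colon\ U\rightarrowtail U^-\twoheadrightarrow U',$$

where $U^\pm\in\mathcal U\setminus U$, and the maps $U^+\to U$ and $U\to U^-$ are $(\mathcal U\setminus U)$-approximations. Write $S_V$ for the simple module at $V$, and $(g:V)$ for the coefficient of $[V]$ in $g\in G$.

Put $\operatorname{irr}=\operatorname{rad}_{\mathcal U}/\operatorname{rad}^2_{\mathcal U}$. The exchange matrix is given by

$$d_Ub_{U,V}=\dim\operatorname{irr}(U,V)-\dim\operatorname{irr}(V,U).$$

There is *no loop* at $U$ if $\operatorname{irr}(U,U)=0$. There is *no $2$-cycle* at $U$ if, for each $V$, one of $\operatorname{irr}(U,V)$ and $\operatorname{irr}(V,U)$ is zero. We write $[b]_+=\max(b,0)$. The next lemma is standard.

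**Lemma 4.4.** *If there is no loop at $U$, then $\mathrm E^{\mathcal U}U'=S_U$. Moreover, for each non-projective indecomposable $V\in\mathcal U\setminus U$,*

$$\dim\operatorname{irr}(U,V)=d_V(U^-:V),\qquad\dim\operatorname{irr}(V,U)=d_V(U^+:V).$$

*Proof.* The module $\mathrm E^{\mathcal U}U'$ is supported at $U$. Its value there is $\operatorname{End}(U)/I$, where $I$ consists of the maps factoring over $\mathcal U\setminus U$. This algebra is finite-dimensional, and its radical equals its own square because there is no loop. So $I=\operatorname{rad}(U,U)$, proving the first claim.

It follows that every radical map from $U$ to an object of $\mathcal U$ factors over $U\to U^-$. The surjection $\operatorname{Hom}(U^-,V)\to\operatorname{rad}(U,V)$ therefore takes $\operatorname{rad}(U^-,V)$ onto $\operatorname{rad}^2_{\mathcal U}(U,V)$. Its kernel consists of maps factoring over $U'$, and these are radical. Hence $\operatorname{irr}(U,V)\cong\operatorname{Hom}(U^-,V)/\operatorname{rad}(U^-,V)$. The other formula is dual. ∎

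**Theorem 4.5.** *Let $\mathcal C$ be compact, or more generally satisfy* (F). *If $\mathcal U$ has no loop or $2$-cycle at $U$, then* (1.1) *holds for every non-projective indecomposable $V\in\mathcal U'$.*

*Proof.* With respect to $\mathcal U$, we have $\delta_+=\lambda_{U'}$ and $\delta_-=\rho_{U'}$. By Lemma 4.4, $\delta_+-\delta_-$ represents $[S_U]$, so $y=\Psi(\delta_+)/\Psi(\delta_-)$. The same lemma gives $e(U,U')=d_U$. Proposition 4.2 then says that $\Psi(\delta_+)+\Psi(\delta_-)=1$, and hence

$$1+y=\Psi(\delta_-)^{-1}.$$

Let $z'$ represent $m'=[S_V]\in K_0(\operatorname{fd}\underline{\mathcal U}')$. Put $n=(\partial z':U')$ and $z=z'-n\delta_-$. Then $\partial z$ does not involve $[U']$, so $z$ represents a class $m\in K_0(\operatorname{fd}\underline{\mathcal U})$. By (4.1),

$$\mathrm{CC}^{\mathcal T,\mathcal U'}(m')=\Psi(z)\Psi(\delta_-)^n=\mathrm{CC}^{\mathcal T,\mathcal U}(m)\,(1+y)^{-n}.\tag{4.2}$$

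It remains to identify $m$ and $n$. Since $\delta_-^*$ vanishes on $\mathcal U$, we have $m=[z']_{\mathcal U}=\overline{\operatorname{ind}}{}_{\mathcal U'}^{\mathcal U}m'$. Explicitly,

$$\langle m,[W]\rangle=\langle m',[W]\rangle\ \text{ for }W\in\mathcal U\setminus U,\qquad\langle m,[U]\rangle=\langle m',[U^-]-[U']\rangle.$$

Also $(\beta_{\mathcal U}m:U)=-(\partial z:U)=n$. The skew-symmetry in Proposition 3.4 gives

$$d_Un=\langle S_U,\beta_{\mathcal U}m\rangle=-\langle m,\beta_{\mathcal U}[S_U]\rangle=\langle m',[U^-]-[U^+]\rangle.$$

If $V\neq U'$, Lemma 4.4 now gives $n=b_{U,V}$ and

$$m=[S_V]+d_U^{-1}\dim\operatorname{irr}(U,V)\,[S_U]=[S_V]+[b_{U,V}]_+[S_U],$$

where the last equality holds because there is no $2$-cycle.

If $V=U'$, then $n=0$ and $m=-(d_{U'}/d_U)[S_U]$, so $d_U$ divides $d_{U'}$. This calculation of $m$ did not use the absence of loops, so by symmetry $d_{U'}$ also divides $d_U$. Thus $m=-[S_U]$.

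In both cases, (4.2) is the required formula. ∎

Since $\mathrm{CC}^{\mathcal T,\mathcal T}(m)=x^m$, induction shows that when $(\mathcal C,\mathcal T)$ has a cluster structure, these characters compute the $\mathcal X$-cluster variables at mutable indices.

## 5. Quantisation

We return to an arbitrary cluster category $\mathcal C$.

### 5.1. Categorical quantum data

**Definition 5.1.** A *quantum datum* for $\mathcal T\subseteq_{\rm ct}\mathcal C$ is a skew-symmetric integer form $\Lambda$ on $K_0(\mathcal T)$ such that

$$\Lambda(\beta_{\mathcal T}m,t)=2\langle m,t\rangle\quad\text{for all }m\in K_0(\operatorname{mod}\underline{\mathcal T}),\ t\in K_0(\mathcal T).\tag{5.1}$$

A *quantum structure* is a choice of quantum datum $\Lambda_{\mathcal U}$ for every $\mathcal U\subseteq_{\rm ct}\mathcal C$, such that $\Lambda_{\mathcal V}(v,v')=\Lambda_{\mathcal U}(\operatorname{ind}_{\mathcal U}v,\operatorname{ind}_{\mathcal U}v')$ for all $\mathcal U$ and $\mathcal V$.

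Under (F), these are the definitions of [GP, §6]. We call a bilinear form $h\colon G\times G\to\mathbb Q$ *Hom-like* if, for all conflations $\delta$ and all $g\in G$,

$$h(g,\partial\delta)=\langle\delta^*,g\rangle,\qquad h(\partial\delta,g)=\langle\delta_*,g\rangle.\tag{5.2}$$

**Proposition 5.2.** *Let $h$ be Hom-like, and suppose that $h(g,g')-h(g',g)$ is always an integer. Then the restrictions of this form to the groups $K_0(\mathcal U)$ are a quantum structure.*

*Proof.* Let $m=[\mathrm E^{\mathcal U}X]$, so that $\beta_{\mathcal U}m=\partial\rho_X-\partial\lambda_X$. For $u\in K_0(\mathcal U)$, equations (3.2) and (5.2) give $h(\beta_{\mathcal U}m,u)=\langle m,u\rangle$ and $h(u,\beta_{\mathcal U}m)=-\langle m,u\rangle$. This proves (5.1).

Now let $X,Y\in\mathcal V$, and take index conflations with respect to $\mathcal U$. We have $(\rho_X)_*(Y)\subseteq\operatorname{Ext}^1(X,Y)=0$, and $\rho_Y^*$ vanishes on $\mathcal U$. By (5.2),

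$$h(X,Y)=h(\operatorname{ind}_{\mathcal U}X,Y)=h(\operatorname{ind}_{\mathcal U}X,\operatorname{ind}_{\mathcal U}Y).\qquad∎$$

### 5.2. Change of cluster-tilting subcategory

**Theorem 5.3.** *Every quantum datum $\Lambda$ for $\mathcal T\subseteq_{\rm ct}\mathcal C$ extends uniquely to a quantum structure.*

*Proof.* Uniqueness is immediate from the definition. For existence, write $\bar X=\operatorname{ind}_{\mathcal T}X$ and $r(X,Y)=\dim(\rho_X)_*(Y)$. The space $(\rho_X)_*(Y)$ consists of the classes in $\operatorname{Ext}^1(X,Y)$ killed by pull-back along every map from $\mathcal T$ to $X$. Hence $r$ is a well-defined bilinear form on $G$. Put

$$h(X,Y)=\tfrac12\Lambda(\bar X,\bar Y)+r(X,Y).$$

By Lemma 3.2, equation (5.1) and Lemma 3.3(1),

$$h(X,\partial\delta)=\langle\delta^*,\bar X\rangle+\langle\delta^*,\partial\rho_X\rangle=\langle\delta^*,[X]\rangle.$$

This is the first rule in (5.2).

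Next, Lemma 3.3(2) and (3.2) give $r(X,Y)=e(\partial\rho_X,Y)-\langle\rho_X^*,\partial\rho_Y\rangle$. Symmetrising and applying Lemma 3.3(3), we obtain

$$
\begin{aligned}
h(X,Y)+h(Y,X)&=e(X-\bar X,Y)+e(Y-\bar Y,X)-e(X-\bar X,Y-\bar Y)\\
&=e(X,Y),
\end{aligned}
$$

since $e(\bar X,\bar Y)=0$ (cf. [Pa1, §3]). The second rule in (5.2) now follows from the first, by Lemma 3.3(2).

So $h$ is Hom-like. The form $h(g,g')-h(g',g)$ is integral and restricts to $\Lambda$ on $K_0(\mathcal T)$, and Proposition 5.2 completes the proof. ∎

### 5.3. A canonical quantum structure

**Theorem 5.4.** *If $\mathcal C$ is exact and Hom-finite, then the forms $\dim\operatorname{Hom}(X,Y)-\dim\operatorname{Hom}(Y,X)$ are a quantum structure.*

*Proof.* Take $\mathcal E=\mathcal C$. By (3.1), the form $\dim\operatorname{Hom}$ is Hom-like, so Proposition 5.2 applies. ∎

### 5.4. Non-compact categories

Call $\Lambda$ a *weak datum* if (5.1) is required only for finite-dimensional modules. This is the literal definition in [GP], and we finish by showing that it does not suffice in general.

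**Example 5.5.** Let $\mathcal C$ be the cluster category of the $\infty$-gon over $\mathbb C$ [HJ] (see also [JP]). We use the following description of it.

- The indecomposables are the arcs $(i,j)$ with $j\ge i+2$, and $\Sigma(i,j)=(i-1,j-1)$. Two arcs have extensions exactly when they cross.
- The cluster-tilting subcategories are the maximal non-crossing sets of arcs that are locally finite or have a fountain. They have no loops or $2$-cycles.
- Every arc in such a set can be mutated, by flipping it in its quadrilateral. The middle terms of the exchange triangles are the sums of opposite sides, with boundary edges counted as zero.

Let $\mathcal U$ be the zigzag $U_1=(-1,1)$, $U_2=(-2,1)$, $U_3=(-2,2),\dots$. Then $\beta_{\mathcal U}[S_{U_i}]=\pm([U_{i-1}]+[U_{i+1}])$, where $U_0=0$. The quotient of $K_0(\mathcal U)$ by these classes is cyclic, and so carries no non-zero skew-symmetric integer form. Hence $\mathcal U$ has at most one weak datum, and $\mathcal C$ has at most one quantum structure made of weak data.

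Let $\mathcal T$ be the fountain with arcs $T_i=(0,i+1)$ and $T_i'=(-i-1,0)$, for $i\ge1$. Then $\beta_{\mathcal T}[S_{T_i}]=\pm([T_{i+1}]-[T_{i-1}])$, where $T_0=0$, and likewise for $T_i'$. Together with $[T_1]$ and $[T_1']$, these classes form a basis of $K_0(\mathcal T)$. We may prescribe $\Lambda(\beta_{\mathcal T}[S],-)=2\langle S,-\rangle$ for every simple $S$, since this is consistent with skew-symmetry by Proposition 3.4. The value $\Lambda([T_1],[T_1'])$ is then arbitrary. So $\mathcal T$ has infinitely many weak data, of which at most one extends.

**Remark 5.6.** The introduction of [GP] states (1.1) for compact *or skew-symmetric* categories, whereas [GP, Thm. 5.51] assumes compactness. Theorem 4.5 covers all skew-symmetric categories satisfying (F), but some finiteness is necessary.

In Example 5.5, mutate $U=U_1$ to $U'=\Sigma U_1\in\mathcal T$, and take $V=U_2$, so that $b_{U,V}=-1$. The $\mathbf c$-vector of $S_U$ is $-[\mathrm E^{\mathcal T}U_1]$, which has infinite support. The target ring used in [GP] is graded by dimension vectors modulo the finitely supported ones, and each value of the character is a homogeneous unit. Since $1+y$ is not homogeneous, (1.1) fails.
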